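\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{K_\theta}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Tau}{\mathcal T}
\newcommand{\Hh}{\mathcal H}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\title{Weights for truncated Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baranov, Bessonov and Kapustin proved that three properties of an inner
function are equivalent:

-- all bounded truncated Toeplitz operators have bounded symbols;

-- the embedding measures for the exponents $1$ and $2$ are the same;

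-- the associated subspace of $H^1$ admits weak factorization.

\noindent We give a short proof of this theorem and of the representation
and duality theorems that accompany it. Computing one reproducing kernel in
two orthonormal bases shows that every bounded truncated Toeplitz operator
comes from an explicit absolutely continuous embedding measure. As a result,
the equivalence needs no theory of boundary values with respect to singular
measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk, $\T$ its boundary, and $m$ the Lebesgue
probability measure on $\T$. We regard the Hardy space $H^p$ as a subspace of
$L^p=L^p(m)$ and put $H^p_-=\overline{zH^p}$. Fix an inner function $\theta$,
nonconstant to avoid trivialities, and set
$$
K^p_\theta=H^p\cap\theta H^p_-,\qquad \K=K^2_\theta=H^2\ominus\theta H^2 .
$$
The model space $\K$ is invariant under the backward shift
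$S^*x=(x-x(0))/z$ and under the isometric involution
$x\mapsto\tilde x=\bar z\theta\bar x$. Moreover,
$K_{\theta^2}=\K\oplus\theta\K$. The reproducing kernels
$$
k_\lambda(z)=\frac{1-\overline{\theta(\lambda)}\theta(z)}{1-\bar\lambda z},
\qquad\lambda\in\D,
$$
are bounded and span a dense subspace of $\K$. With $a=\theta(0)$ we have
$$
k_0=1-\bar a\theta,\qquad z\tilde k_0=\theta-a,\qquad 0<1-|a|\le|k_0|\le2 .
$$
Constants denoted by $C$ may depend on $\theta$ and on the operator or measure
under discussion, but on nothing else.

We first describe the three subjects which Baranov, Bessonov and Kapustin
brought together in \cite{BBK}.

\subsection{Truncated Toeplitz operators}
Let $P_\theta$ be the orthogonal projection of $L^2$ onto $\K$. For
$\phi\in L^2$ and bounded $x\in\K$, put $A_\phi x=P_\theta(\phi x)$. We write
$\Tau(\theta)$ for the space of those $A_\phi$ which extend boundedly to $\K$,
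and call $\phi$ a {\it symbol} of the extension. An operator has many symbols,
and Sarason \cite{Sar} asked whether one of them is always bounded.
Counterexamples were found in \cite{BCFMT}, where it was conjectured that the
answer is positive exactly for {\it one-component} $\theta$, that is, when
$\{|\theta|<\varepsilon\}$ is connected for some $\varepsilon\in(0,1)$.
Sufficiency was proved in \cite{BBK}. Necessity is established in the recent
preprints of Looi \cite{Looi} and Ma \cite{Ma}.

\subsection{Embeddings}
Let $K^c_\theta$ consist of the functions in $\K$ that are continuous on
$\overline\D$. These are also the continuous elements of $K^1_\theta$. The
following theorem of Aleksandrov underlies the definitions below. It is the
only result beyond textbook analysis that we use without proof.

\begin{Thm}[\cite{Al81}; see also \cite{CMR}]\label{dens}
For every inner function $\theta$, the set $K^c_\theta$ is dense in $\K$.
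\end{Thm}

A finite complex Borel measure $\mu$ on $\overline\D$ belongs to
$\Dd_p(\theta)$ if
$$
\|f\|_{L^p(|\mu|)}\le C\|f\|_p,\qquad f\in K^c_\theta .
$$
The measures in $\Dd_p(\theta)$ carried by $\T$ form the class $\C_p(\theta)$,
and the nonnegative ones among these form $\C^+_p(\theta)$. The study of such
measures goes back to Cohn \cite{Cohn}. A deep theorem of Aleksandrov
\cite{Al95} interprets the embedding through angular boundary values
$|\mu|$-almost everywhere; we shall not need it.

Each $\mu\in\C_2(\theta)$ determines a bounded operator $A_\mu$ on $\K$ by
$$
(A_\mu x,y)=\int x\bar y\,d\mu,\qquad x,y\in K^c_\theta ,
$$
and $\mu$ is called a {\it quasisymbol} of $A_\mu$. Another question from
\cite{Sar}, answered in \cite{BBK}, is whether all of $\Tau(\theta)$ arises in
this way.

\subsection{Factorizations}
If $x,y\in\K$, then $\bar z^2\theta^2\overline{xy}=\tilde x\tilde y\in H^1$.
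So the product $xy$ lies in
$$
E=H^1\cap\bar z\theta^2H^1_-\subset K^1_{\theta^2}.
$$
The weak factorization problem asks whether sums of such products fill $E$.
It is convenient to work with the space
$$
X=\Big\{\sum_k x_k\bar y_k:\ x_k,y_k\in\K,\quad
\sum_k\|x_k\|_2\|y_k\|_2<\infty\Big\}\subset L^1,
$$
in which $\|f\|_X$ is the infimum of $\sum\|x_k\|_2\|y_k\|_2$ over the
representations of $f$.

\section{Main results}

The four theorems below are due to Baranov, Bessonov and Kapustin, and we keep
their numbering. The main one is Theorem~\ref{t4}. The absolute continuity in
the first theorem is not part of their statement, and it is what shortens the
proofs.

\begin{Thm}\label{t1}
$1)$ If $A\in\Tau(\theta)$ and $A\ge0$, then $A=A_\mu$ with
$\mu\in\C_2^+(\theta)$.

$2)$ If $A\in\Tau(\theta)$, then $A=A_\mu$ with $\mu\in\C_2(\theta)$, and
$\mu$ can be chosen absolutely continuous.
\end{Thm}

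\begin{Thm}\label{t2}
The operators in $\Tau(\theta)$ that have a bounded symbol are exactly the
operators $A_\mu$ with $\mu\in\C_1(\theta^2)$.
\end{Thm}

Let $\Tau_0(\theta)$ denote the space of compact operators in $\Tau(\theta)$.

\begin{Thm}\label{t3}
The pairing
$$
\langle f,A\rangle=\sum_k(Ax_k,y_k),\qquad
f=\sum_kx_k\bar y_k\in X,\quad A\in\Tau(\theta),
$$
is well defined and gives isometric identifications
$1)$ $X^*=\Tau(\theta)$ and $2)$ $\Tau_0(\theta)^*=X$.
\end{Thm}

\begin{Thm}\label{t4}
Each of the following conditions implies the others:

$1)$ every operator in $\Tau(\theta)$ has a symbol in $L^\infty$;

$2)$ $\C_1(\theta^2)=\C_2(\theta^2)$;

$2')$ $\Dd_1(\theta^2)=\Dd_2(\theta^2)$;

$3)$ every $F\in E$ is a sum $\sum_kx_ky_k$ with $x_k,y_k\in\K$ and
$\sum_k\|x_k\|_2\|y_k\|_2<\infty$.

\noindent When they hold, one can achieve
$\sum_k\|x_k\|_2\|y_k\|_2\le C\|F\|_1$ in $3)$.
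\end{Thm}

The only earlier proof we know is the original one; the survey \cite{CFT} and
the papers \cite{Looi,Ma} quote the equivalence from \cite{BBK}. There the
quasisymbol is obtained from a Fej\'er--Riesz type factorization and a positive
Hahn--Banach extension, so it may be singular. One must then show that an
identity $\sum x_k\bar y_k=0$, valid $m$-almost everywhere, remains valid
$|\mu|$-almost everywhere \cite[Lemma 4.2]{BBK}. This step uses boundary values
in $L^2(|\mu|)$ and a theorem of Kapustin on commutators. In addition, the
general case is reduced to $\theta(0)=0$, which requires knowing how
$\Tau(\theta)$ and $\C_p(\theta)$ behave under Frostman shifts.

We replace these steps by one identity, proved in Proposition~\ref{weight}:
if $A\in\Tau(\theta)$ is positive and invertible, then
\begin{equation}\label{formula}
(Ax,y)=\int_\T\frac{x\bar y}{|g|^2}\,dm\quad(x,y\in\K),\qquad
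g=\frac{A^{-1}k_0}{(A^{-1}k_0,k_0)^{1/2}} .
\end{equation}
It holds for any value of $\theta(0)$. Since the measure is absolutely
continuous, identities valid $m$-almost everywhere may simply be integrated.

The computation behind \eqref{formula} is classical in kind. For $\theta=z^n$
it is a standard derivation of the Christoffel--Darboux formula, and $|g|^{-2}$
is the Bernstein--Szeg\H o weight \cite{Simon}. In general it is a disk version
of de Branges' characterization of his spaces \cite[Theorem 23]{dB}, and is
akin to Hitt's description of nearly invariant subspaces \cite{Hitt}. For $A=I$
it gives Crofoot's transform \cite{Cro}. The closest statement we know is due
to Looi \cite{Looi}, who identifies the equivalent de Branges norms on a
de Branges space with the positive invertible truncated Toeplitz operators.
This essentially covers meromorphic inner functions in the half-plane. Our
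contribution is to derive Theorems \ref{t1}--\ref{t4} from \eqref{formula}, for
arbitrary $\theta$. The space $X$ and the soft duality arguments in
Sections~\ref{s5} and~\ref{s6} are adapted from \cite{BBK}.

The proof of Theorem~\ref{t4} does not depend on Section~\ref{s5}.

\section{Embeddings $\K\hookrightarrow L^2(\mu)$: an explicit weight}

\begin{Prop}\label{weight}
Let $A\in\Tau(\theta)$ and $A\ge\varepsilon I$ for some $\varepsilon>0$. Then
\eqref{formula} holds, and $|g|^{-2}\in L^1$.
\end{Prop}

\begin{proof}
Let $\Hh$ be the space $\K$ with the equivalent inner product $(Ax,y)$. Its
reproducing kernel is $R(z,\lambda)=(A^{-1}k_\lambda,k_z)$. Consider the closed
hyperplanes
$$
L=\{x\in\K:(x,\tilde k_0)=0\},\qquad M=\{x\in\K:x(0)=0\}.
$$
For $x\in\K$, the inclusion $zx\in\K$ means that $\tilde x(0)=0$, that is,
$x\in L$. Since $\K$ is $S^*$-invariant, it follows that $zL=M$. Bounded
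functions are dense in $L$, because they are dense in $\K$ and $\tilde k_0$ is
bounded. If $\phi$ is a symbol of $A$ and $x\in L$ is bounded, then
$$
(Azx,zx)=\int\phi|x|^2\,dm=(Ax,x).
$$
Thus multiplication by $z$ maps $L$ onto $M$ isometrically in the norm of $\Hh$.

Let $\{e_n\}$ be an $\Hh$-orthonormal basis of $L$, so that $\{ze_n\}$ is one
of $M$. Complete these systems to orthonormal bases of $\Hh$ by vectors $h$ and
$g$, respectively. As $A^{-1}k_0$ is $\Hh$-orthogonal to $M$, we may take the
vector $g$ from \eqref{formula}. Expand the kernel in both bases:
$$
R(z,\lambda)=h(z)\overline{h(\lambda)}+\sum_ne_n(z)\overline{e_n(\lambda)}
=g(z)\overline{g(\lambda)}+z\bar\lambda\sum_ne_n(z)\overline{e_n(\lambda)} .
$$
Eliminating the sum, we get
\begin{equation}\label{cd}
(1-z\bar\lambda)R(z,\lambda)
=g(z)\overline{g(\lambda)}-zh(z)\overline{\lambda h(\lambda)} .
\end{equation}
Since $0<R(z,z)\le\varepsilon^{-1}\|k_z\|_2^2$, this gives
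$$
0<|g(z)|^2-|zh(z)|^2\le\varepsilon^{-1}\big(1-|\theta(z)|^2\big),
\qquad z\in\D .
$$
By the left inequality, $g$ has no zeros and $u=zh/g$ maps $\D$ into $\D$.
Passing to radial limits, we find that $|g|=|h|$ almost everywhere on $\T$. So
$u$ is inner. Now \eqref{cd} reads
$$
R(z,\lambda)=g(z)\,
\frac{1-\overline{u(\lambda)}u(z)}{1-\bar\lambda z}\,\overline{g(\lambda)} .
$$
The right side is the reproducing kernel of the space $gK_u$ with the norm
$\|x/g\|_2$. A kernel determines both the space and its inner product, so
\eqref{formula} follows. Finally, $k_0/g\in L^2$ and $|k_0|\ge1-|a|$, whence
$|g|^{-2}\in L^1$.
\end{proof}

\begin{Cor}\label{w}
For every $A\in\Tau(\theta)$ there is $w\in L^1$ such that, for all
$x,y\in\K$,
$$
\int|x|^2|w|\,dm\le C\|x\|_2^2,\qquad (Ax,y)=\int x\bar y\,w\,dm .
$$
\end{Cor}

\begin{proof}
The space $\Tau(\theta)$ contains $I=A_1$, and $A_\phi^*=A_{\bar\phi}$. For
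$c>\|A\|$, Proposition~\ref{weight} provides weights $w_1$ and $w_2$ for
$\Re A+cI$ and $\Im A+cI$. Take $w=w_1+iw_2-(1+i)c$.
\end{proof}

For general measures we need only an estimate for the dilations
$F_r(z)=F(rz)$, $0<r<1$, which are defined everywhere on $\overline\D$. The
Abel summation in its proof comes from Poltoratski \cite{Pol} and
\cite[Proposition 3.1]{BBK}.

\begin{Lem}\label{dil}
If $\mu\in\Dd_2(\theta)$, then
\begin{equation}\label{rad}
\|F_r\|_{L^2(|\mu|)}\le C\|F\|_2,\qquad F\in K_{\theta^2},\quad 0<r<1 .
\end{equation}
Moreover, $\Dd_1(\theta^2)\subset\Dd_2(\theta)=\Dd_2(\theta^2)$.
\end{Lem}

\begin{proof}
The Taylor polynomials of $x\in K^c_\theta$ are
$s_n=x-z^{n+1}(S^*)^{n+1}x$. The contraction $S^*$ preserves $K^c_\theta$, so
$\|s_n\|_{L^2(|\mu|)}\le C\|x\|_2$. The same bound holds for their average
$x_r=(1-r)\sum_{n\ge0}r^ns_n$. It extends to all $x\in\K$ by
Theorem~\ref{dens}, because $x\mapsto x_r$ is continuous from $H^2$ to
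$C(\overline\D)$. For $F=p+\theta q$ with $p,q\in\K$ we have
$|F_r|\le|p_r|+|q_r|$, and \eqref{rad} follows.

Letting $r\to1$ for continuous $F$, we get
$\Dd_2(\theta)\subset\Dd_2(\theta^2)$. The other two inclusions hold because
$x\in K^c_\theta$ implies $x,\,x^2\in K^c_{\theta^2}$.
\end{proof}

\section{The space $X$}

Let $S_1$ be the trace class on $\K$. For $T=\sum(\cdot,y_k)x_k\in S_1$, where
$\sum\|x_k\|_2\|y_k\|_2<\infty$, put $\pi T=\sum x_k\bar y_k$. This function
depends only on $T$, since $\int\phi\,\pi T\,dm=\tr(A_\phi T)$ for all
$\phi\in L^\infty$. Thus $\pi:S_1\to L^1$ is a contraction, and
$X=S_1/\ker\pi$ isometrically. In particular, $X$ is a Banach space.

Because $\bar z\theta\,x\bar y=x\tilde y$, the space $X$ is contained in the
closed subspace
$$
Y=z\bar\theta E=z\bar\theta H^1\cap\overline{z\bar\theta H^1}
$$
of $L^1$, and condition 3) of Theorem~\ref{t4} says that $X=Y$. Both $X$ and
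$Y$ are invariant under complex conjugation.

The next lemma collects known facts. The first two are variants of results in
\cite{Sar}, and the third is stated without proof in \cite{BBK}. We prove them
to keep the argument self-contained.

\begin{Lem}\label{X}
$1)$ If $f\in Y\cap L^2$, then $f\in X$ and $\|f\|_X\le C\|f\|_2$.

$2)$ If $\Phi\in X^*$, then the formula $(Ax,y)=\Phi(x\bar y)$ defines an
operator $A\in\Tau(\theta)$ with $\|A\|\le\|\Phi\|$.

$3)$ The space $X$ is dense in $Y$ in the norm of $L^1$.
\end{Lem}

\begin{proof}
1) The function $\theta f$ belongs to $K_{\theta^2}=\K\oplus\theta\K$ and
vanishes at the origin. Since $1$ and $\theta$ are linear combinations of
$k_0$ and $\theta-a$, we can write
$$
\theta f=k_0x+(\theta-a)y,\qquad x,y\in\K,\quad
\|x\|_2+\|y\|_2\le C\|f\|_2 .
$$
Evaluation at the origin gives $x(0)=0$, so $x=zv$ with $v\in\K$. Dividing by
$\theta$, we obtain $f=k_0\overline{\tilde v}+y\bar k_0$.

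2) The norm estimate is clear. By 1), there is $\phi\in L^2$ such that
$\Phi(f)=\int\phi f\,dm$ for $f\in Y\cap L^2$. If $x,y\in\K$ and $x$ is bounded,
then $x\bar y\in Y\cap L^2$, and so $(Ax,y)=(\phi x,y)$. Hence $A=A_\phi$.

3) Let $\phi\in L^\infty$ annihilate $X$; we show that it annihilates $Y$. We
may assume that $\phi$ is real and $\|\phi\|_\infty<1$. The space
$N=\theta H^2+\overline{\theta H^2}$ is closed in $L^2$, since it is spanned by
the orthogonal sum $\theta H^2\oplus\overline{z\theta H^2}$ and one more
vector. Its orthogonal complement is $Y\cap L^2$. So $\phi\in N$ by 1), and
therefore $\phi=\Re\Psi$ with $\Psi\in\theta H^2$. The values of $\Psi$, in $\D$
and almost everywhere on $\T$, lie in the strip $\Pi=\{|\Re\zeta|<1\}$.

Let $\tau$ map $\D$ conformally onto $\Pi$ with $\tau(0)=0$, and put
$\omega_t(\zeta)=\tau(t\tau^{-1}(\zeta))$ for $0<t<1$. Both $\omega_t(\zeta)$
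and $\omega_t(\zeta)/\zeta$ are bounded on $\Pi$, so
$\omega_t\circ\Psi\in\theta H^\infty$. If $f\in Y$, then $\theta f$ and
$\theta\bar f$ belong to $zH^1$, and consequently
$$
\int f\,\Re(\omega_t\circ\Psi)\,dm=0 .
$$
The second factor is bounded by $1$ in modulus and tends to $\phi$ almost
everywhere as $t\to1$. By dominated convergence, $\int f\phi\,dm=0$.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t3}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
For 2), take $\mu=wm$ with $w$ from Corollary~\ref{w}.

For 1), let $\mu_n=|g_n|^{-2}m$ be the measure which
Proposition~\ref{weight} associates with $A+\frac1nI$. Then
$$
(1-|a|)^2\mu_n(\T)\le\int|k_0|^2\,d\mu_n\le\|A\|+1 .
$$
So a subsequence converges weak-$*$ to a measure $\mu\ge0$ on $\T$. In the
limit, $(Ax,y)=\int x\bar y\,d\mu$ for $x,y\in K^c_\theta$. Taking $y=x$ shows
that $\mu\in\C^+_2(\theta)$.
\end{proof}

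\begin{proof}[Proof of Theorem \ref{t2}]
If $\phi\in L^\infty$, then $\phi m\in\C_1(\theta^2)$ is a quasisymbol of
$A_\phi$. Conversely, let $\mu\in\C_1(\theta^2)$ and $\nu=|\mu|$. By
Lemma~\ref{dil}, $\mu\in\C_2(\theta)$ and \eqref{rad} holds.

We first check the known fact (\cite{Al95}, \cite[Proposition 3.2]{BBK}) that
$|\theta_r|\to1$ $\nu$-almost everywhere, using the standard test on kernels.
Apply \eqref{rad} to $k_\lambda$, note that
$|k_\lambda(z)|\ge(1-|\theta(\lambda)|)/|1-\bar\lambda z|$, and let $r\to1$.
The result is
$$
(1-|\theta(\lambda)|)\int\frac{1-|\lambda|^2}{|1-\bar\lambda\zeta|^2}\,
d\nu(\zeta)\le C,\qquad\lambda\in\D .
$$
The Poisson integral of $\nu$ has infinite radial limits almost everywhere with
respect to the singular part of $\nu$. This proves the claim for that part. For
the absolutely continuous part it holds because $\theta$ is inner.

Let $f=\sum x_k\bar y_k$ be a finite sum with $x_k,y_k\in K^c_\theta$. Then
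$F=\bar z\theta f$ is a bounded element of $K_{\theta^2}$. Since $\bar zf$ is
continuous on $\T$, the Poisson formula shows that $F_r-\bar zf\theta_r\to0$ at
every point of $\T$. Hence $|F_r|\to|f|$ boundedly $\nu$-almost everywhere. For
any $G\in K^c_{\theta^2}$, estimate \eqref{rad} now yields
$$
\int|f|\,d\nu=\lim_{r\to1}\int|F_r|\,d\nu
\le\int|G|\,d\nu+C\|F-G\|_2\le C\|G\|_1+C\|F-G\|_2 .
$$
Letting $G\to F$ in $L^2$, we get $|\int f\,d\mu|\le C\|f\|_1$. By the
Hahn--Banach theorem there is $\phi\in L^\infty$ with
$\int f\,d\mu=\int f\phi\,dm$ for all such $f$. Thus $A_\mu=A_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
1) Let $w$ correspond to $A$ as in Corollary~\ref{w}, and let
$f=\sum x_k\bar y_k\in X$. By the Cauchy--Schwarz inequality,
$\sum\int|x_k\bar y_kw|\,dm<\infty$. Therefore
$$
\sum_k(Ax_k,y_k)=\int fw\,dm ,
$$
and the pairing is well defined. Clearly
$|\langle f,A\rangle|\le\|A\|\,\|f\|_X$. Part 2) of Lemma~\ref{X} shows that
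every functional on $X$ has this form, and gives the opposite inequality for
the norms.

2) The dual of the space of all compact operators is $S_1$, so
$\Tau_0(\theta)^*=S_1/\Tau_0(\theta)^\perp$ isometrically. It remains to see
that $\Tau_0(\theta)^\perp=\ker\pi$. Since $\tr(AT)=\langle\pi T,A\rangle$,
this amounts to saying that $\Tau_0(\theta)$ separates the points of $X$. The
functionals $f\mapsto(\bar z\theta f)(\lambda)$, $\lambda\in\D$, do separate
them. The corresponding operators satisfy $(Ax,y)=x(\lambda)\tilde y(\lambda)$,
so they have rank one and belong to $\Tau_0(\theta)$.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s6}

$1)\Rightarrow3)$. Let $\Phi\in X^*$. The operator associated with $\Phi$ in
part 2) of Lemma~\ref{X} has a symbol $\phi\in L^\infty$. Then
$\Phi(f)=\int\phi f\,dm$ for $f=x\bar y$, and hence for all $f\in X$. In other
words, the adjoint of the inclusion $X\hookrightarrow L^1$ is surjective. By the
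closed range theorem, $X$ is closed in $L^1$, and part 3) of Lemma~\ref{X}
gives $X=Y$.

\medskip

$3)\Rightarrow2')$. If $X=Y$, then the norms of $X$ and $L^1$ are equivalent on
$Y$ by the open mapping theorem. This proves the last assertion of the theorem.
In view of Lemma~\ref{dil}, it remains to show that every nonnegative
$\mu\in\Dd_2(\theta)$ lies in $\Dd_1(\theta^2)$. Let $F\in K^c_{\theta^2}$ and
$c=F(0)/k_0(0)$. Then $(F-ck_0)/z\in E$, so in $\D$ we have
$$
F=ck_0+z\sum_kx_ky_k,\qquad
|c|+\sum_k\|x_k\|_2\|y_k\|_2\le C\|F\|_1 ,
$$
with $x_k,y_k\in\K$. By \eqref{rad},
$$
\int|F_r|\,d\mu\le2|c|\,\mu(\overline\D)
+\sum_k\|(x_k)_r\|_{L^2(\mu)}\|(y_k)_r\|_{L^2(\mu)}\le C\|F\|_1 .
$$
Since $F_r\to F$ uniformly on $\overline\D$, we conclude that
$\mu\in\Dd_1(\theta^2)$.

\medskip

$2')\Rightarrow2)$. Consider only the measures carried by $\T$.

\medskip

$2)\Rightarrow1)$. Let $A\in\Tau(\theta)$ and take $w$ from Corollary~\ref{w}.
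Then $wm\in\C_2(\theta)=\C_2(\theta^2)=\C_1(\theta^2)$. Consider the finite sums
$f=\sum x_k\bar y_k$ in which $x_k$ and $\tilde y_k$ belong to $K^c_\theta$. For
such a sum, $F=\sum x_k\tilde y_k$ lies in $K^c_{\theta^2}$, and $|F|=|f|$
$m$-almost everywhere. Hence
$$
\Big|\int fw\,dm\Big|\le\int|F|\,|w|\,dm\le C\|F\|_1=C\|f\|_1 .
$$
By the Hahn--Banach theorem there is $\phi\in L^\infty$ such that
$$
(Ax,y)=\int x\bar y\,w\,dm=\int x\bar y\,\phi\,dm=(A_\phi x,y)
$$
whenever $x,\tilde y\in K^c_\theta$. By Theorem~\ref{dens}, $A=A_\phi$. \qed

\medskip

\noindent{\bf Remark.} Four terms suffice in condition 3). We have not used
this, but we recall the argument of \cite[Proposition 4.1]{BBK}, which rests on
an observation of Dyakonov. Let $f=\sum x_k\bar y_k\in X$ with
$\|x_k\|_2=\|y_k\|_2$. Then $f=\sum_{j=0}^3i^jf_j$, where
$f_j=\frac14\sum_k|x_k+i^jy_k|^2\in Y$. Let $g_j$ be the outer function with
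$|g_j|^2=f_j$, or zero if $f_j=0$. For $f_j\ne0$, the function
$\bar z\theta\bar g_j=\bar z\theta f_j/g_j$ is in the Smirnov class and in
$L^2$, so $g_j\in\K$. Thus $\bar z\theta f=\sum_ji^jg_j\tilde g_j$, and
$\sum_j\|g_j\|_2^2=2\sum_k\|x_k\|_2\|y_k\|_2$.

\end{document}
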